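\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ep}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\hat}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uplambda}{\overline{\lambda}}
\newcommand{\downlambda}{\underline{\lambda}}
\newcommand{\upw}{\overline{w}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of finite sample coverage bounds\\ for Bayesian credible rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
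\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Yano and Kato on the frequentist coverage error and the radius of quasi-Bayesian credible rectangles in an approximately linear regression model of growing dimension. The Gaussian approximation of the posterior is obtained from a single lower bound on its density. The high dimensional central limit theorem, which the original proof quotes, is derived from a first order differential inequality, without induction or recursion. The argument removes one hypothesis and reduces the cost of an unknown error variance. We also show that, for non-Gaussian errors, the original coverage bound is false without a condition on the design that its proof uses tacitly. Our bound holds for every design, and it yields the original one under that condition.
\end{abstract}

\section{Introduction}

Credible sets are often reported as if they were confidence sets. In a regular model of fixed dimension this practice is justified by the Bernstein--von Mises (BvM) theorem; see Chapter 10 of \cite{vdV}. When the dimension grows and the likelihood is misspecified, one would like to know how large the coverage error can be at a given sample size. Yano and Kato \cite{YK} address this question for credible rectangles in an approximately linear regression model with a Gaussian quasi-likelihood. Their main result, Theorem 2.1 in \cite{YK}, bounds the coverage error and gives upper and lower bounds on the radius. It allows for a non-Gaussian prior, a bias term, an unknown variance, and errors with only four moments.

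The purpose of this paper is to prove that theorem by elementary means. As in \cite{YK}, we compare both the posterior and the sampling distribution of the least squares estimator with one Gaussian distribution. The two comparisons are simplified as follows.

(i) On a suitable ellipsoid, the posterior density given the variance is at least a constant close to one times a Gaussian density. Since both densities have total mass one, this one-sided bound already controls the total variation distance. No separate posterior contraction or small ball estimate is needed.

(ii) Replace each error by a Gaussian variable independently with probability $1-t$, and let $F(t,u)$ be a smoothed probability that the resulting sum lies in the rectangle enlarged by $u$. For a logistic smoothing, one Taylor expansion gives
\[
|\partial_{t}F|\leq \gamma\,\partial_{u}F+\eta
\]
with small $\gamma$ and $\eta$. Hence changing the distribution of all the errors costs no more than moving the boundary by $\gamma$, up to the error $\eta$. Anti-concentration is then needed only for the Gaussian distribution, where it takes a few lines.

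The statement in \cite{YK} needs two repairs, and no proof can avoid them. First, for non-Gaussian errors its coverage bound fails when a few observations determine the estimator (Proposition \ref{prop:counter}). We prove a bound for all designs in terms of the largest standardized least squares weight. It gives the rate of \cite{YK} whenever the central limit theorem quoted there applies with the parameters used there. Second, a factor $\sqrt{\log p}$ must be read as $\sqrt{\log (2p)}$, which matters only if there is a single regressor. The Gaussian case with $p\geq2$ and both radius bounds are proved as stated, for every design (Corollary \ref{cor:original}).

\subsection{Literature review and contributions}

The only earlier proof of the theorem that we know is the one in \cite{YK}. It splits the posterior error into six total variation distances, and it uses a posterior tail bound, a small ball estimate, Baraud's inequality \cite{Baraud}, the Hanson--Wright inequality, Anderson's lemma, Gaussian concentration and the Paley--Zygmund inequality. It also quotes Nazarov's inequality \cite{Nazarov,CCKN} and the central limit theorem (CLT) on hyperrectangles of Chernozhukov, Chetverikov and Kato \cite{CCK17}. The proof below quotes none of these. Its only outside inputs, beyond calculus and the most basic inequalities, are the three textbook facts in Section \ref{sec:notation}. Controlling a posterior through the local oscillation of the prior density is a standard idea; see \cite{Bontemps,PS}.

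The rate in our CLT is that of \cite{CCK17}, and we claim only a simpler proof for weighted sums. The proof in \cite{CCK17} bounds the probability that a non-Gaussian sum is near the boundary in terms of the approximation error itself, and then solves the resulting inequality. Randomizing the Lindeberg replacement is due to Deng and Zhang \cite{DZ}; see also \cite{Koike}, the iterated version in \cite{CCKK22}, and the comparison with a shifted threshold in \cite{Deng}. Much sharper rates have recently been obtained in \cite{AL,CCKK26,GZ,LM}, by considerably longer arguments that the present theorem does not require. Our smoothing function is the softmax selector used by Gao and Zhang \cite{GZ}, and the stability of such functions under small shifts was already exploited in \cite{CCK13}. Bounding one partial derivative by another and integrating along a line is a device from percolation theory, which we borrow from Aizenman and Grimmett \cite{AG}. We are not aware of an earlier use of it in this CLT.

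The two remaining estimates adapt known arguments. Our proof of Nazarov's inequality conditions on the maximizing coordinate, as in \cite{CCK15}. The tail bounds for the projected errors follow the Efron--Stein method of \cite{BBLM} and the Gaussian linearization of \cite{HKZ}.

\subsection{Organization and notation}\label{sec:notation}

Section \ref{sec:main} states the theorem and relates it to \cite{YK}. Section \ref{sec:proof} proves it, using two propositions on the posterior that are proved in Appendix \ref{app:posterior}. Appendix \ref{app:comparison} contains the comparison with the original statement.

We write $\|\cdot\|$ and $\|\cdot\|_{\infty}$ for the Euclidean and max norms, $\one$ for the vector of ones, and $x_{+}=\max\{x,0\}$. Inequalities between vectors are coordinatewise, and $\lesssim$ hides a universal constant. The variables $N_{1},N_{2},\dots$ are i.i.d.\ $\mathcal{N}(0,1)$ and independent of everything else. Their density is $\varphi$, and $\overline{\Phi}(x)=\Pr(N_{1}>x)$. We use the following facts.
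\begin{enumerate}
\item[F1.] (Efron--Stein; \cite[Theorem 3.1]{BLM}.) Let $W$ be a square integrable function of independent variables, and let $W^{(i)}$ result from replacing the $i$-th variable by an independent copy. Then $\Var W\leq\sum_{i}\Ep (W-W^{(i)})_{+}^{2}$.
\item[F2.] (Le Cam; \cite[Lemma 2.3]{Tsybakov}.) For probability measures with densities $g,g'$, the distance $\|Q-Q'\|_{\mathrm{TV}}=\sup_{A}|Q(A)-Q'(A)|$ satisfies $\|Q-Q'\|_{\mathrm{TV}}^{2}\leq1-(\int\sqrt{gg'})^{2}$.
\item[F3.] (\cite[Proposition 2.5.2]{Vershynin}.) If $\Ep\xi=0$ and $\Ep\,\e^{\xi^{2}/C^{2}}\leq2$, then for some $K\lesssim C$ we have $\Ep\,\e^{u\xi}\leq\e^{K^{2}u^{2}/2}$ for $u\in\R$ and $(\Ep|\xi|^{\nu})^{1/\nu}\leq K\sqrt{\nu}$ for $\nu\geq1$.
\end{enumerate}

\section{Bayesian credible rectangles}\label{sec:main}

The setting is that of \cite{YK}. We observe
\[
Y=X\beta_{0}+r+\varepsilon\in\R^{n},
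\]
where $X$ is a fixed $n\times p$ matrix of rank $p$, $r$ is a fixed bias vector, and $\varepsilon_{1},\dots,\varepsilon_{n}$ are i.i.d.\ with mean zero and variance $\sigma_{0}^{2}\in(0,\infty)$. Throughout, $n\geq2$ and
\[
V=(X^{\top}X)^{-1},\qquad P=XVX^{\top},\qquad \hat\beta=VX^{\top}Y,\qquad T=\sqrt{p\log n}.
\]
The prior $\Pi_{\beta}$ on $\beta$ has a density $\pi$ and is independent of the prior on $\sigma^{2}$. Under the Gaussian quasi-likelihood, the posterior of $\beta$ is the mixture
\[
\Pi_{\beta}(\cdot\mid Y)=\int\Pi_{\beta}(\cdot\mid Y,\sigma^{2})\,\Pi_{\sigma^{2}}(d\sigma^{2}\mid Y),
\qquad
\Pi_{\beta}(d\beta\mid Y,\sigma^{2})\propto\e^{-\|Y-X\beta\|^{2}/(2\sigma^{2})}\pi(\beta)\,d\beta .
\]
Here $\Pi_{\sigma^{2}}(\cdot\mid Y)$ is the marginal posterior of the variance. It enters only through Condition \ref{c:var} below, so data-dependent priors on $\sigma^{2}$ are allowed.

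Given positive weights $w_{1},\dots,w_{p}$, put $\|x\|_{w}=\max_{j}|x_{j}|/w_{j}$ and $I(c,R)=\{\beta:\|\beta-c\|_{w}\leq R\}$. For $\alpha\in(0,1)$, the credible rectangle is $I(\hat\beta,\hat R_{\alpha})$, with $\hat R_{\alpha}$ chosen so that $\Pi_{\beta}\{I(\hat\beta,\hat R_{\alpha})\mid Y\}=1-\alpha$. The oscillation of the prior is measured by the nondecreasing function
\[
\phi_{\Pi_{\beta}}(R)=1-\inf_{\beta,\beta'\in B(R)}\frac{\pi(\beta')}{\pi(\beta)},
\qquad B(R)=\{\beta:\|X(\beta-\beta_{0})\|\leq R\sigma_{0}\}.
\]
In the following conditions, $C_{1},C_{2},C_{3}>0$ and $\delta_{1},\delta_{2},\delta_{3}\in[0,1)$ are constants.

\begin{condition}\label{c:mass}
$\pi(\beta_{0})\geq\sigma_{0}^{-p}\sqrt{\det(X^{\top}X)}\,n^{-C_{1}p}$.
\end{condition}

\begin{condition}\label{c:var}
The event $\{\Pi_{\sigma^{2}}(|\sigma^{2}/\sigma_{0}^{2}-1|>\delta_{1}\mid Y)\leq\delta_{2}\}$ has probability at least $1-\delta_{3}$.
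\end{condition}

\begin{condition}\label{c:bias}
$\|Pr\|\leq C_{2}\sigma_{0}T$.
\end{condition}

\begin{condition}\label{c:mom}
Either {\rm(a)} $\Ep|\varepsilon_{1}/(\sigma_{0}C_{3})|^{q}\leq1$ for an integer $q\geq4$, or {\rm(b)} $\Ep\exp\{\varepsilon_{1}^{2}/(\sigma_{0}C_{3})^{2}\}\leq2$.
\end{condition}

These are Conditions 2.1, 2.2, 2.4 and 2.5 of \cite{YK}. Their further assumption $\phi_{\Pi_{\beta}}(1/\sqrt n)\leq1/2$ is not needed. Gaussian errors satisfy (b) with $C_{3}=2$.

Let $\uplambda$ and $\downlambda$ be the largest and smallest eigenvalues of $V$, and set $\upw=\max_{j}w_{j}$ and $\tau=\|VX^{\top}r\|_{\infty}$. The standardized least squares weights and their maximum are
\begin{equation}\label{eq:weights}
a_{ij}=\frac{(VX^{\top})_{ji}}{\sqrt{V_{jj}}},\qquad b=\max_{i\leq n,\,j\leq p}|a_{ij}|.
\end{equation}
Since $(VX^{\top})(VX^{\top})^{\top}=V$, we have $\sum_{i}a_{ij}^{2}=1$ for every $j$.

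\begin{theorem}[Coverage error and radius]\label{thm:main}
Under Conditions \ref{c:mass}--\ref{c:mom}, there is a constant $c_{1}$ depending only on $C_{1},C_{2},C_{3}$ and $q$ such that
\begin{equation}\label{eq:main}
\begin{split}
&\big|\Pr\{\beta_{0}\in I(\hat\beta,\hat R_{\alpha})\}-(1-\alpha)\big|\\
&\qquad\leq\phi_{\Pi_{\beta}}(c_{1}T)+c_{1}\Big(\delta_{1}\sqrt p+\delta_{2}+\delta_{3}+\frac{\tau\sqrt{\log(2p)}}{\sigma_{0}\downlambda^{1/2}}+\zeta_{n}\Big),
\end{split}
\end{equation}
where
\[
\zeta_{n}=
\begin{cases}
p^{1-q/2}(\log n)^{-q/2}+\{b^{2}\log^{7}(pn)\}^{1/6}+\{b^{2}n^{2/q}\log^{3}(pn)\}^{1/3}&\text{in case {\rm(a)}},\\
n^{-p}+\{b^{2}\log^{7}(pn)\}^{1/6}&\text{in case {\rm(b)}},\\
n^{-p}&\text{for Gaussian errors}.
\end{cases}
\]
Moreover, let $\Delta_{n}=\phi_{\Pi_{\beta}}(c_{1}T)+c_{1}(\delta_{1}\sqrt p+\delta_{2}+n^{-p})$. The following two bounds hold on an event of probability at least $1-\delta_{3}-c_{1}p^{1-q/2}(\log n)^{-q/2}$ in case {\rm(a)}, and at least $1-\delta_{3}-n^{-p}$ in case {\rm(b)}. If $\Delta_{n}\leq\alpha/2$, then
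\begin{equation}\label{eq:upper}
\hat R_{\alpha}\leq\frac{2}{\alpha}\,\sigma_{0}\uplambda^{1/2}\,\Ep\Big[\max_{1\leq j\leq p}|N_{j}/w_{j}|\Big].
\end{equation}
If $\Delta_{n}\leq(1-\alpha)/2$ and $p$ exceeds a constant depending only on $\alpha$, then
\begin{equation}\label{eq:lower}
\hat R_{\alpha}\geq\sigma_{0}\downlambda^{1/2}\,\upw^{-1}\sqrt{\log p}.
\end{equation}
\end{theorem}

\subsection{Discussions on conditions}

Theorem 2.1 of \cite{YK} asserts that the coverage error is at most
\begin{equation}\label{eq:original}
\phi_{\Pi_{\beta}}(c_{1}T)+c_{1}\Big(\delta_{1}p\log n+\delta_{2}+\delta_{3}+\frac{\tau\sqrt{\log p}}{\sigma_{0}\downlambda^{1/2}}+\zeta_{n}^{*}\Big),
\end{equation}
where $\zeta_{n}^{*}$ is $\zeta_{n}$ with $b^{2}$ replaced by $(\uplambda/\downlambda)p/n$ and $n^{-p}$ replaced by $n^{-c_{2}p}$ for some $c_{2}>0$. It also asserts \eqref{eq:upper} and \eqref{eq:lower}, with unspecified constants, when \eqref{eq:original} is below $\min\{\alpha,1-\alpha\}/2$. The first assertion cannot hold for all designs.

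\begin{proposition}\label{prop:counter}
Let $2\leq p\leq n^{1/4}$, $X=\sqrt n\,(I_{p},0)^{\top}$, $\beta_{0}=0$, $r=0$ and $w_{j}=1$. Let the errors be uniform on $\{-1,1\}$ with known variance, and let $\Pi_{\beta}$ be uniform on $[-1,1]^{p}$. Then all hypotheses of Theorem 2.1 in \cite{YK} hold with fixed constants, and \eqref{eq:original} tends to zero as $n\to\infty$ for any fixed $c_{1},c_{2}>0$. However, the coverage probability is $0$ or $1$ for every $n$.
\end{proposition}

The missing hypothesis is the following.

\begin{condition}\label{c:design}
$b^{2}\leq C_{4}(\uplambda/\downlambda)\,p/n$ for a constant $C_{4}$.
\end{condition}

This condition is implicit in \cite{YK}. The CLT is applied there with an envelope $B_{n}^{2}$ of order $p\uplambda/\downlambda$, but its hypotheses H1 and H3 are not checked. After any rescaling of the coordinates, the summands have the form $Z_{ij}=\sqrt n\,s_{j}a_{ij}\varepsilon_{i}/\sigma_{0}$. Hypothesis H1 bounds $s_{j}^{2}$ below by a positive constant, and either form of H3 implies $\Ep Z_{ij}^{2}\leq2B_{n}^{2}$. Together they force $b^{2}=O(B_{n}^{2}/n)$, which is Condition \ref{c:design}.

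The condition is easy to verify. If $X_{i}^{\top}$ is the $i$-th row of $X$, the Cauchy--Schwarz inequality gives $a_{ij}^{2}\leq P_{ii}\leq\uplambda\|X_{i}\|^{2}$, while $\sum_{i}\|X_{i}\|^{2}\leq p/\downlambda$. So Condition \ref{c:design} holds if no leverage $P_{ii}$ exceeds $C_{4}$ times the average leverage $p/n$, or if no $\|X_{i}\|^{2}$ exceeds $C_{4}$ times its average.

\begin{corollary}[The original statement]\label{cor:original}
Assume Conditions \ref{c:mass}--\ref{c:mom}, and take $c_{2}=1$.
\begin{enumerate}
\item[(i)] Let $p\geq2$. If the errors are Gaussian or Condition \ref{c:design} holds, then the coverage error is at most \eqref{eq:original}. The constant $c_{1}$ depends only on $C_{1},C_{2},C_{3},q$ and, in the latter case, $C_{4}$.
\item[(ii)] For every design, the radius assertions of Theorem \ref{thm:main} remain valid with \eqref{eq:original} in place of $\Delta_{n}$, for a $c_{1}$ depending only on $C_{1},C_{2},C_{3},q$.
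\end{enumerate}
\end{corollary}

For $p=1$, the bias term in \eqref{eq:original} vanishes although the bias still affects coverage; an example is given in Appendix \ref{app:comparison}. This is why \eqref{eq:main} has $\log(2p)$.

\subsection{Berry--Esseen type bounds on posterior distributions}

For $L>0$, let $H(L)$ be the intersection of $\{\|X(\hat\beta-\beta_{0})\|\leq L\sigma_{0}T\}$ with the event in Condition \ref{c:var}.

\begin{proposition}\label{prop:bvm}
Assume Condition \ref{c:mass} and let $L^{2}\geq4C_{1}+6$. On $H(L)$,
\[
\big\|\Pi_{\beta}(\cdot\mid Y)-\mathcal{N}(\hat\beta,\sigma_{0}^{2}V)\big\|_{\mathrm{TV}}
\leq\phi_{\Pi_{\beta}}(2LT)+2\delta_{1}\sqrt p+\delta_{2}+2n^{-p}.
\]
\end{proposition}

\begin{proposition}\label{prop:event}
Assume Conditions \ref{c:var}--\ref{c:mom}. For all $L$ above a constant depending only on $C_{2}$ and $C_{3}$,
\[
\Pr\{H(L)^{\mathrm c}\}\leq\delta_{3}+
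\begin{cases}
(qC_{3})^{q}\,p^{1-q/2}(\log n)^{-q/2}&\text{in case {\rm(a)}},\\
n^{-p}&\text{in case {\rm(b)}}.
\end{cases}
\]
\end{proposition}

\begin{remark}[Cost of an unknown variance]
If $\delta_{1}$ is of order $\sqrt{(\log n)/n}$, the term $\delta_{1}\sqrt p$ tends to zero as soon as $p\log n=o(n)$. The corresponding term $\delta_{1}p\log n$ in \cite{YK} requires $p^{2}(\log n)^{3}=o(n)$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Dividing $Y,X,r,\varepsilon$ and $\sigma$ by $\sigma_{0}$ leaves the posterior of $\beta$, the conditions and the conclusions unchanged. We therefore take $\sigma_{0}=1$ here and in Appendix \ref{app:posterior}.

\subsection{Supporting lemmas}

\begin{lemma}[Nazarov's inequality]\label{lem:anti}
Let $Z$ be a centered Gaussian vector in $\R^{d}$, $d\geq2$, with unit variances. For all $y\in\R^{d}$ and $u\geq0$,
\[
\Pr(Z\leq y+u\one)-\Pr(Z\leq y)\lesssim u\sqrt{\log d}.
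\]
\end{lemma}

\begin{proof}
Let $x_{0}=\sqrt{2\log d}$. For $x>x_{0}$ we have $\varphi(x)\leq1/d$. For $x\leq x_{0}$, the ratio $\overline\Phi(x)/\varphi(x)=\int_{0}^{\infty}\e^{-xt-t^{2}/2}dt$ is at least $1/\{\e(x_{0}+1)\}$, as is seen by keeping only $t\leq1/(x_{0}+1)$. Hence
\begin{equation}\label{eq:mills}
\varphi(x)\leq\e(x_{0}+1)\overline\Phi(x)+1/d\qquad\text{for all }x\in\R.
\end{equation}
Let $J$ be the smallest index maximizing $Z_{j}-y_{j}$. Fix $j$ and condition on $W=Z-Z_{j}\Ep[Z_{j}Z]$, which is independent of $Z_{j}$. Each difference $Z_{j}-Z_{k}=(1-\Ep[Z_{j}Z_{k}])Z_{j}-W_{k}$ is nondecreasing in $Z_{j}$. Thus $J=j$ exactly when $Z_{j}$ lies in a right half-line, whose endpoint $z\in[-\infty,\infty]$ depends on $W$. In particular $\Pr(J=j\mid W)=\overline\Phi(z)$, and \eqref{eq:mills} gives
\[
\Pr(J=j,\ y_{j}<Z_{j}\leq y_{j}+u\mid W)=\int_{y_{j}}^{y_{j}+u}\varphi(x)1_{x\geq z}\,dx
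\leq u\big\{\e(x_{0}+1)\Pr(J=j\mid W)+1/d\big\}.
\]
Taking expectations and summing over $j$ yields the bound $u\{\e(x_{0}+1)+1\}$.
\end{proof}

\begin{lemma}[CLT for weighted sums]\label{lem:clt}
Let $d\geq2$, and let $a_{1},\dots,a_{n}\in\R^{d}$ satisfy $\sum_{i}a_{ij}^{2}=1$ for every $j$. Put
\[
b=\max_{i,j}|a_{ij}|,\qquad\ell=\log(dn),\qquad\rho_{1}=(b^{2}\ell^{7})^{1/6},\qquad\rho_{2}=(b^{2}n^{2/q}\ell^{3})^{1/3}.
\]
Under Condition \ref{c:mom}, the sums $S=\sum_{i}a_{i}\varepsilon_{i}$ and $Z=\sum_{i}a_{i}N_{i}$ satisfy
\[
\sup_{y\in\R^{d}}|\Pr(S\leq y)-\Pr(Z\leq y)|\leq
\begin{cases}
c(\rho_{1}+\rho_{2})&\text{in case {\rm(a)}},\\
c\rho_{1}&\text{in case {\rm(b)}},
\end{cases}
\]
where $c$ depends only on $C_{3}$ and $q$.
\end{lemma}

\begin{proof}
Fix $y\in\R^{d}$, a scale $s\geq2b$ and an exponent $\nu\geq3$ with $m_{\nu}:=\Ep|\varepsilon_{1}|^{\nu}+\Ep|N_{1}|^{\nu}<\infty$.

\medskip\noindent\textit{Step 1: Smoothing.} Define
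\[
f(x)=\Big(1+\sum_{j=1}^{d}\e^{(x_{j}-y_{j})/s}\Big)^{-1},\qquad
k_{j}(x)=-\partial_{j}f(x)=s^{-1}\e^{(x_{j}-y_{j})/s}f(x)^{2}.
\]
From these formulas,
\begin{equation}\label{eq:stable}
\sum_{j}k_{j}\leq\frac1s,\qquad\text{and}\qquad\e^{-3}\leq\frac{k_{j}(x+v)}{k_{j}(x)}\leq\e^{3}\quad\text{if }\|v\|_{\infty}\leq s.
\end{equation}
For any $x,v$ we can write $f(x+\theta v)=f(x)/\Ep\,\e^{\theta U}$, where $U$ equals $v_{j}/s$ with probability $sk_{j}(x)/f(x)$ for $j=1,\dots,d$, and equals $0$ with the remaining probability $f(x)$. The third derivative of $1/\Ep\,\e^{\theta U}$ at $\theta=0$ is $-\Ep U^{3}+6\,\Ep U\,\Ep U^{2}-6(\Ep U)^{3}$, which is at most $13\,\Ep|U|^{3}$ in absolute value. So the third derivative of $f$ in direction $v$ is controlled by its gradient:
\begin{equation}\label{eq:third}
|\partial_{v}^{3}f(x)|\leq13s^{-2}\sum_{j}|v_{j}|^{3}k_{j}(x).
\end{equation}

Expand $z\mapsto f(x+za_{i})$ to second order at $z=0$, and apply \eqref{eq:third} and \eqref{eq:stable}. If $b|z|\leq s$, the remainder is $\lesssim|z|^{3}bs^{-2}\sum_{j}a_{ij}^{2}k_{j}(x)$. If $b|z|>s$, it is $\lesssim(b|z|/s)^{3}\leq(b|z|/s)^{\nu}$. The first two moments of $\varepsilon_{i}$ and $N_{i}$ agree, so for every $x$,
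\begin{equation}\label{eq:swap}
|\Ep f(x+a_{i}\varepsilon_{i})-\Ep f(x+a_{i}N_{i})|\lesssim\frac{m_{3}b}{s^{2}}\sum_{j}a_{ij}^{2}k_{j}(x)+m_{\nu}\Big(\frac bs\Big)^{\nu}.
\end{equation}

\noindent\textit{Step 2: The differential inequality.} For $t\in[0,1]$, let $\xi_{i}=\varepsilon_{i}$ with probability $t$ and $\xi_{i}=N_{i}$ otherwise, using independent coin tosses. Put
\[
S_{t}=\sum_{i}a_{i}\xi_{i},\qquad F(t,u)=\Ep f(S_{t}-u\one).
\]
The function $F$ is a polynomial in $t$ whose coefficients are continuously differentiable in $u$. With $x^{(i)}=S_{t}-a_{i}\xi_{i}-u\one$, which is independent of the $i$-th variables, differentiation gives
\[
\partial_{u}F=\sum_{j}\Ep k_{j}(S_{t}-u\one),\qquad
\partial_{t}F=\sum_{i}\Ep\big[f(x^{(i)}+a_{i}\varepsilon_{i})-f(x^{(i)}+a_{i}N_{i})\big].
\]
Since $\Ep\xi_{i}^{2}=1$ and $s\geq2b$, we have $\|a_{i}\xi_{i}\|_{\infty}\leq s$ with probability at least $3/4$. By \eqref{eq:stable} and independence, $\Ep k_{j}(x^{(i)})\lesssim\Ep k_{j}(S_{t}-u\one)$, and the right hand side does not depend on $i$. We now apply \eqref{eq:swap} at $x=x^{(i)}$ and sum over $i$, using $\sum_{i}a_{ij}^{2}=1$. This gives
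\begin{equation}\label{eq:transport}
|\partial_{t}F|\leq\gamma\,\partial_{u}F+\eta,\qquad\gamma=c_{0}m_{3}b/s^{2},\quad\eta=c_{0}nm_{\nu}(b/s)^{\nu},
\end{equation}
for a universal constant $c_{0}$. Thus $t\mapsto F(t,u+\gamma(1-t))$ has derivative at most $\eta$, and $t\mapsto F(t,u-\gamma(1-t))$ has derivative at least $-\eta$. Therefore
\begin{equation}\label{eq:shift}
F(0,u-\gamma)-\eta\leq F(1,u)\leq F(0,u+\gamma)+\eta.
\end{equation}

\noindent\textit{Step 3: Removing the smoothing.} We have $f(x)\geq1-1/n$ if $x\leq y-s\ell\one$, and $f(x)\leq1/n$ unless $x\leq y+s\ell\one$. Using \eqref{eq:shift} at $u=s\ell$,
\[
\Pr(S\leq y)\leq F(1,s\ell)+1/n\leq F(0,s\ell+\gamma)+\eta+1/n\leq\Pr\{Z\leq y+(2s\ell+\gamma)\one\}+\eta+2/n.
\]
In the same way, $u=-s\ell$ gives $\Pr(S\leq y)\geq\Pr\{Z\leq y-(2s\ell+\gamma)\one\}-\eta-2/n$. Since $1/n\leq b^{2}\leq b\leq s$ and $\ell\geq1$, Lemma \ref{lem:anti} yields
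\begin{equation}\label{eq:threeterms}
|\Pr(S\leq y)-\Pr(Z\leq y)|\lesssim s\ell^{3/2}+m_{3}b\ell^{1/2}/s^{2}+nm_{\nu}(b/s)^{\nu}.
\end{equation}

It remains to choose $s$ and $\nu$. We may assume $\rho_{1}\leq1$, and also $\rho_{2}\leq1$ in case (a). Take $s=\theta\ell^{-3/2}$ with $\theta\geq2\rho_{1}$. Then $b/s=\rho_{1}^{3}/(\theta\ell^{2})\leq1/2$, as required. The first two terms in \eqref{eq:threeterms} are $\theta$ and $m_{3}\rho_{1}^{3}/\theta^{2}\leq m_{3}\rho_{1}$.

In case (a), take $\nu=q$ and $\theta=2(\rho_{1}+\rho_{2})$. The third term is $m_{q}(\rho_{2}^{3/2}/\theta)^{q}\leq m_{q}\rho_{2}$.

In case (b), take $\nu=3\ell$. By F3, $m_{\nu}^{1/\nu}\leq\tilde c\sqrt\ell/\e$ for some $\tilde c\geq2$ depending only on $C_{3}$. With $\theta=\tilde c\rho_{1}$ we have $b/s\leq1/(\tilde c\ell^{2})$, so the third term is at most $n\e^{-3\ell}\leq1/n\leq\rho_{1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

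Fix $L$ large enough for Propositions \ref{prop:bvm} and \ref{prop:event}, write $H=H(L)$, and take $c_{1}\geq2L$ large. Let $\Gamma\sim\mathcal{N}(0,V)$ and $G(R)=\Pr(\|\Gamma\|_{w}\leq R)$. The function $G$ is continuous and strictly increasing on $[0,\infty)$. Proposition \ref{prop:bvm}, applied to the set $I(\hat\beta,\hat R_{\alpha})$, gives
\begin{equation}\label{eq:level}
|G(\hat R_{\alpha})-(1-\alpha)|\leq\Delta_{n}\qquad\text{on }H.
\end{equation}
By Proposition \ref{prop:event}, $H$ has the probability required for the radius bounds.

\subsubsection*{Step 1: Upper bound on the coverage error}

Let $\rho=\sup_{R\geq0}|\Pr(\|\hat\beta-\beta_{0}\|_{w}\leq R)-G(R)|$ and $U=G(\|\hat\beta-\beta_{0}\|_{w})$. Then $|\Pr(U\leq t)-t|\leq\rho$ for $t\in[0,1]$. The rectangle covers $\beta_{0}$ exactly when $U\leq G(\hat R_{\alpha})$. By \eqref{eq:level}, on $H$ coverage is implied by $U\leq1-\alpha-\Delta_{n}$ and implies $U\leq1-\alpha+\Delta_{n}$. Hence
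\begin{equation}\label{eq:assembly}
\big|\Pr\{\beta_{0}\in I(\hat\beta,\hat R_{\alpha})\}-(1-\alpha)\big|\leq\Delta_{n}+\rho+\Pr(H^{\mathrm c}).
\end{equation}

To bound $\rho$, set $d=2p$ and extend the weights \eqref{eq:weights} by $a_{i,p+j}=-a_{ij}$. For $j\leq p$, let
\[
\mu_{j}=-\mu_{p+j}=(VX^{\top}r)_{j}/\sqrt{V_{jj}},\qquad y_{j}=y_{p+j}=Rw_{j}/\sqrt{V_{jj}}.
\]
Since $\hat\beta-\beta_{0}=VX^{\top}(\varepsilon+r)$, in the notation of Lemma \ref{lem:clt} we have
\[
\Pr(\|\hat\beta-\beta_{0}\|_{w}\leq R)=\Pr(S\leq y-\mu),\qquad G(R)=\Pr(Z\leq y).
\]
Lemma \ref{lem:clt} bounds the cost of replacing $S$ by $Z$, and this cost is zero for Gaussian errors. As $\|\mu\|_{\infty}\leq\tau/\downlambda^{1/2}$, Lemma \ref{lem:anti} shows that replacing $y-\mu$ by $y$ then costs $\lesssim\tau\sqrt{\log(2p)}/\downlambda^{1/2}$.

Insert these bounds and Proposition \ref{prop:event} into \eqref{eq:assembly}. We have $\ell\leq2\log(pn)$, and for a constant $c_{q}$ depending only on $q$,
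\begin{equation}\label{eq:absorb}
n^{-p}=\e^{-T^{2}}\leq c_{q}\,pT^{-q}=c_{q}\,p^{1-q/2}(\log n)^{-q/2}.
\end{equation}
This proves \eqref{eq:main} after enlarging $c_{1}$.

\subsubsection*{Step 2: Upper bound on the radius}

Let $N=(N_{1},\dots,N_{p})^{\top}$. The vector $\uplambda^{1/2}N$ is distributed as $\Gamma$ plus an independent $\mathcal{N}(0,\uplambda I_{p}-V)$ vector, so $\Ep\|\Gamma\|_{w}\leq\uplambda^{1/2}\Ep\|N\|_{w}$ by Jensen's inequality. If $\Delta_{n}\leq\alpha/2$, then \eqref{eq:level} and Markov's inequality give, on $H$,
\[
\alpha/2\leq1-G(\hat R_{\alpha})\leq\uplambda^{1/2}\,\Ep\|N\|_{w}/\hat R_{\alpha}.
\]
This is \eqref{eq:upper}.

\subsubsection*{Step 3: Lower bound on the radius}

Likewise, $\Gamma$ is distributed as $\downlambda^{1/2}N$ plus an independent vector. Condition on that vector, and use that $\Pr(|N_{j}+z|\leq x)$ is largest at $z=0$. For $R_{0}=\downlambda^{1/2}\upw^{-1}\sqrt{\log p}$ we obtain
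\[
G(R_{0})\leq\Pr\big(|N_{1}|\leq\sqrt{\log p}\big)^{p}\leq\exp\big\{-p\,\varphi\big(\sqrt{\log p}+1\big)\big\}.
\]
The right hand side tends to zero as $p\to\infty$, so it is below $(1-\alpha)/2$ once $p$ exceeds a constant depending only on $\alpha$. If $\Delta_{n}\leq(1-\alpha)/2$, then \eqref{eq:level} gives $G(\hat R_{\alpha})\geq(1-\alpha)/2>G(R_{0})$ on $H$. This proves \eqref{eq:lower}. \qed

\section{Conclusion}

The coverage theorem for Bayesian credible rectangles rests on two simple comparisons: a lower bound on the posterior density, and the differential inequality \eqref{eq:transport}. Tracking the design through the second comparison shows that the non-Gaussian part of the bound is governed by the largest standardized least squares weight. The ratio $p/n$ and the condition number of the design do not suffice to control it.

\appendix

\section{Proofs for Subsection 2.2}\label{app:posterior}

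Recall that $\sigma_{0}=1$.

\subsection{Proof of Proposition \ref{prop:bvm}}

Write $\phi=\phi_{\Pi_{\beta}}(2LT)$. We may assume $\phi<1$ and $\delta_{1}<1/2$, since otherwise the bound is trivial. Then $M=\sup_{B(2LT)}\pi$ satisfies $\pi(\beta_{0})\leq M<\infty$. On $H(L)$, the ellipsoid $E=\{\beta:\|X(\beta-\hat\beta)\|\leq LT\}$ lies in $B(2LT)$, so $(1-\phi)M\leq\pi\leq M$ on $E$.

Fix $\sigma>0$ with $|\sigma^{2}-1|\leq\delta_{1}$, and let $g_{\sigma}$ be the density of $Q_{\sigma}=\mathcal{N}(\hat\beta,\sigma^{2}V)$. The density of $\Pi_{\beta}(\cdot\mid Y,\sigma^{2})$ is $g_{\sigma}\pi/\int g_{\sigma}\pi$. Since $1/2\leq\sigma^{2}\leq2$, Condition \ref{c:mass} shows that outside $E$,
\[
g_{\sigma}\leq\sqrt{\det(X^{\top}X)}\,\e^{-L^{2}T^{2}/4}\leq\pi(\beta_{0})\,n^{(C_{1}-L^{2}/4)p}\leq Mn^{-p}.
\]
Both $g_{\sigma}$ and $\pi$ integrate to one, so $\int g_{\sigma}\pi\leq M(1+n^{-p})$. Hence for every Borel set $A$,
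\[
\Pi_{\beta}(A\mid Y,\sigma^{2})\geq\frac{1-\phi}{1+n^{-p}}\,Q_{\sigma}(A\cap E)\geq Q_{1}(A)-Q_{1}(E^{\mathrm c})-\|Q_{\sigma}-Q_{1}\|_{\mathrm{TV}}-\phi-n^{-p}.
\]
Markov's inequality and $\Ep\,\e^{\chi_{p}^{2}/4}=2^{p/2}$ give $Q_{1}(E^{\mathrm c})\leq2^{p/2}n^{-L^{2}p/4}\leq n^{-p}$. By F2,
\[
\|Q_{\sigma}-Q_{1}\|_{\mathrm{TV}}^{2}\leq1-\Big(\frac{2\sigma}{1+\sigma^{2}}\Big)^{p}\leq\frac{p(1-\sigma)^{2}}{1+\sigma^{2}}\leq p\delta_{1}^{2}.
\]
On $H(L)$, the values of $\sigma^{2}$ under consideration have posterior mass at least $1-\delta_{2}$. Integrating over them gives
\[
\Pi_{\beta}(A\mid Y)\geq Q_{1}(A)-\phi-\delta_{1}\sqrt p-\delta_{2}-2n^{-p}.
\]
The same inequality for $A^{\mathrm c}$ completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:event}}

We have $\|X(\hat\beta-\beta_{0})\|\leq\|P\varepsilon\|+C_{2}T$, so it suffices to bound the tail of $\|P\varepsilon\|$.

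In case (b), let $K$ be as in F3 and $N=(N_{1},\dots,N_{n})^{\top}$. Integrating first over $N$ or first over $\varepsilon$ gives
\[
\Ep\,\e^{\|P\varepsilon\|^{2}/(4K^{2})}=\Ep\,\e^{\langle PN,\varepsilon\rangle/(\sqrt2K)}\leq\Ep\,\e^{\|PN\|^{2}/4}=2^{p/2}.
\]
Thus $\Pr(\|P\varepsilon\|>3KT)\leq2^{p/2}n^{-9p/4}\leq n^{-p}$.

In case (a), let $D=(\|P\varepsilon\|-\sqrt{2p})_{+}$ and $W=D^{q/2}$. Since $\Ep\|P\varepsilon\|^{2}=p$, we have $\Pr(W>0)\leq1/2$. The Cauchy--Schwarz inequality then gives $(\Ep W)^{2}\leq\Ep W^{2}/2$, that is, $\Ep D^{q}\leq2\Var W$.

As a function of $\varepsilon$, $W$ is convex with gradient $(q/2)D^{q/2-1}v$, where $v=P\varepsilon/\|P\varepsilon\|$ (and $v=0$ if $P\varepsilon=0$). If $\varepsilon_{i}'$ is an independent copy of $\varepsilon_{i}$, convexity gives $W-W^{(i)}\leq(q/2)D^{q/2-1}v_{i}(\varepsilon_{i}-\varepsilon_{i}')$. Put $U=\sum_{i}v_{i}^{2}(1+\varepsilon_{i}^{2})$. By F1 and H\"older's inequality,
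\[
\Ep D^{q}\leq\frac{q^{2}}{2}\,\Ep[D^{q-2}U]\leq\frac{q^{2}}{2}\,(\Ep D^{q})^{1-2/q}(\Ep U^{q/2})^{2/q}.
\]
Now $\sum_{i}v_{i}^{2}\leq1$, and $v_{i}^{2}\leq P_{ii}$ because $v=Pv$. Jensen's inequality and $C_{3}\geq1$ therefore give
\[
\Ep U^{q/2}\leq\sum_{i}P_{ii}\,\Ep(1+\varepsilon_{i}^{2})^{q/2}\leq p\,(2C_{3}^{2})^{q/2}.
\]
As $\Ep D^{q}<\infty$, it follows that $\Ep D^{q}\leq(qC_{3})^{q}p$. Finally $\sqrt{2p}\leq2T$, so
\[
\Pr(\|P\varepsilon\|>3T)\leq\Pr(D>T)\leq(qC_{3})^{q}\,pT^{-q}.
\]
The proposition follows for $L\geq C_{2}+3$ in case (a), and for $L\geq C_{2}+3K$ in case (b). \qed

\section{Proofs for Subsection 2.1}\label{app:comparison}

\subsection{Proof of Proposition \ref{prop:counter}}

Here $X^{\top}X=nI_{p}$ and $\pi(0)=2^{-p}\geq n^{-p}$. So Conditions \ref{c:mass}--\ref{c:mom} hold with $C_{1}=3/2$, $C_{2}=1$, $C_{3}=2$ and $\delta_{1}=\delta_{2}=\delta_{3}=0$, both in case (b) and in case (a) for any $q$. Also $\phi_{\Pi_{\beta}}(R)=0$ for $R\leq\sqrt n$, which verifies the remaining hypothesis of \cite{YK}. Since $\uplambda=\downlambda$, $\tau=0$ and $p\leq n^{1/4}$, every term of \eqref{eq:original} tends to zero.

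On the other hand, $\hat\beta_{j}=\varepsilon_{j}/\sqrt n$, and the posterior is $\mathcal{N}(\hat\beta,I_{p}/n)$ conditioned on $[-1,1]^{p}$. By symmetry, the posterior mass of $I(\hat\beta,R)$ does not depend on the signs $\varepsilon_{j}$, so $\hat R_{\alpha}$ is not random. Neither is $\|\hat\beta-\beta_{0}\|_{w}=1/\sqrt n$. The coverage probability is therefore $0$ or $1$. \qed

\medskip
For the case $p=1$, keep the same prior, weight and $\beta_{0}$, but take $X=\one$, $r=\one/\sqrt n$ and $\mathcal{N}(0,1)$ errors with known variance. The hypotheses hold with $C_{2}=2$, and \eqref{eq:original} tends to zero. Now $\sqrt n\,\hat\beta\sim\mathcal{N}(1,1)$, while \eqref{eq:level} shows that $\sqrt n\,\hat R_{\alpha}$ converges in probability to $z=\overline\Phi^{-1}(\alpha/2)$. The coverage probability thus tends to $\Pr(|N_{1}+1|\leq z)<1-\alpha$.

\subsection{Proof of Corollary \ref{cor:original}}

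We have $\sqrt p\leq2p\log n$, and $\log(2p)\leq2\log p$ for $p\geq2$. For Gaussian errors $\zeta_{n}=\zeta_{n}^{*}$, and under Condition \ref{c:design}, $\zeta_{n}\leq\max\{1,C_{4}\}\zeta_{n}^{*}$. Since $\phi_{\Pi_{\beta}}$ is nondecreasing, (i) follows from \eqref{eq:main} by enlarging $c_{1}$. For (ii), the inequality $\sqrt p\leq2p\log n$ and \eqref{eq:absorb} show that \eqref{eq:original}, with an enlarged $c_{1}$, is at least $\Delta_{n}$ for every design. \qed

\end{document}
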